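# The Exact Glass Transition Line of Compact Random Heteropolymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the equilibrium glass transition of a compact Markov copolymer on the Bethe lattice of connectivity six. The sequence is quenched and aperiodic, and no replica or cavity hypothesis is used. Let $\pi$ be the probability that consecutive monomers are equal. For HP interactions and $1/3\le\pi<1$, we prove that the liquid free energy is exact up to the local instability or the entropy crisis, whichever comes first, and fails beyond it. The two lines cross at $\pi_*\approx0.457$. For $\pi>\pi_*$, which includes uncorrelated sequences, the transition is continuous and occurs at positive entropy. For $1/3\le\pi\le\pi_*$ the chain freezes completely, and we obtain its free energy at all temperatures. The same results hold for ampholytes with $\pi$ replaced by $1-\pi$.

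---

How a disordered chain ceases to be liquid is a basic question in the physics of folding. In the oldest picture it runs out of entropy, as the random energy model does [1], and replica calculations support this view [2]. Montanari, Müller and Mézard [3,4] found a second possibility with the cavity method. They computed the inverse temperature $\beta_i$ at which the liquid becomes locally unstable, and predicted a continuous transition there for suitably correlated sequences.

Local stability does not settle where the liquid ends, because a distant state may take over first. In [3] this competition was studied by solving one-step cavity equations numerically for periodic sequences, which placed the change of scenario near $\pi=0.5$. The longer account [4] also discusses the entropy crisis and frozen compact states. The closest rigorous result we know concerns the Ising antiferromagnet on random regular graphs, whose transition lies exactly at the local instability [5]. That model has neither a backbone nor a sequence.

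Here we decide the competition for compact chains, by bounding the contribution of all pairs of conformations. We obtain the exact transition line in both scenarios and the point at which they meet. Several tools are borrowed: moment counts for Hamilton cycles [6], the combination of a second moment with concentration [5,7], constrained annealing [8], and the use of non-backtracking walks to detect an instability [9]. The main new step is a global two-replica inequality that stays valid on the instability line itself.

The lattice is a uniformly random 6-regular graph with $N$ sites. A ring of $N$ monomers occupies every site once. Its sequence $\sigma_n=\pm1$ is one sample of the symmetric Markov chain with repeat probability $\pi\in(0,1)$. Let $s_i$ be the letter at site $i$, and put $\eta=\pm s_is_j$ on each edge. The upper sign refers to the symmetric HP model and the lower one to the ampholyte. Edges not used by the backbone are *contacts* and have weight $e^{\beta\eta}$. We write
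$$t=\tanh\beta,\qquad a=\pm(2\pi-1).$$
Up to constants, a contact then has weight $1+t\eta$, and a bond of the sequence has probability $1+a\eta$.

We give the bonds a strength $J$ that diverges with $N$. A bond either occupies an edge or is broken, at the price of a factor $e^{-J}$. Any $J$ with $J/\ln N\to\infty$ and $J=N^{o(1)}$ will do, for instance $(\ln N)^2$. The fraction of broken bonds vanishes, and finiteness of $J$ is used only to prove self-averaging.

Let $D(x\|x')$ be the relative entropy of two $\pm1$ variables with means $x$ and $x'$, and let $I(x)=D(x\|0)$. The liquid values of $N^{-1}\ln Z$ and of the entropy are
$$\phi_{\rm liq}=\ln\tfrac{20}9+2\ln\cosh\beta,\qquad s_{\rm liq}=\ln\tfrac{20}9-2I(t).\tag{1}$$
The entropy vanishes at $t_s\approx0.8274$, that is, at $\beta_s\approx1.180$. At full density the instability condition of [3] becomes
$$\tanh\beta_i=t_i(a)=\frac{\sqrt5-a}{3+\sqrt5\,a},\tag{2}$$
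with $\beta_i=\infty$ if $t_i\ge1$. The two lines cross at
$$a_*=\frac{\sqrt5-3t_s}{1+\sqrt5\,t_s}\approx-0.0864.\tag{3}$$

Put $\beta_c=\min(\beta_i,\beta_s)$. We prove the following statements, which hold with probability tending to one over the lattice and the sequence.

**(i)** For every $a$ and every $\beta>\beta_c$, $N^{-1}\ln Z$ stays below $\phi_{\rm liq}$ by a positive constant.

**(ii)** For $a\ge-1/3$ and $\beta\le\beta_c$, $N^{-1}\ln Z\to\phi_{\rm liq}$. The first singularity of the free energy is therefore exactly at $\beta_c$.

**(iii)** For $a>a_*$ the transition occurs at positive entropy and is continuous. Precisely, for each $q_0>0$ there is a neighborhood of $\beta_i$ in which two independent equilibrium conformations have overlap $|N^{-1}\sum_is_is_i'|>q_0$ with exponentially small probability.

**(iv)** For $-1/3\le a\le a_*$ and $\beta\ge\beta_s$, $N^{-1}\ln Z\to2\beta t_s$, so the entropy is zero.

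In particular, the instability (2) is the true transition *if and only if* $a\ge a_*$.

We compute with uniform pairings of the $6N$ half-edges. A pairing is a simple graph with probability bounded away from zero, so likely events remain likely on the lattice. Suppose $M$ half-edges carry colors with frequencies $h$, and an edge has a positive symmetric weight $K$ depending on its two colors. By Stirling's formula the mean weight of a pairing is $\exp[\frac M2G(h)+O(\ln M)]$, where
$$G(h)=\max_P\sum P\ln\frac{K\,h\otimes h}{P}\tag{4}$$
and $P$ runs over symmetric laws with marginals $h$. The maximizer is $P_{cc'}=\xi_cK_{cc'}\xi_{c'}$ for a unique $\xi\ge0$, and $G=2\sum h\ln(K\xi)$. If $K$ is positive semidefinite, the Jensen and Cauchy–Schwarz inequalities give
$$G(h)=\max_{\chi>0}\Big[2\sum h\ln(K\chi)-\ln(\chi\cdot K\chi)\Big],\tag{5}$$
so $G$ is then convex.

A broken bond can be repaired by switching two contact edges, and each result has $O(N^2)$ preimages. This also works for two conformations at once, since every site has two half-edges used by neither backbone. Averaged sums with $b$ broken bonds are thus at most $[O(N^2)e^{-J}]^b$ times the unbroken ones, with sums of local observables changed by $O(b)$. It therefore suffices to estimate unbroken conformations.

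There are $N!\,30^N$ ways to place the monomers and choose their bond half-edges. Each occurs with probability $(4N-1)!!/(6N-1)!!$. The sequence is neutral up to $O(N^{2/3})$, and $G=0$ for $K=1+t\eta$ at neutrality. Hence the lattice average is
$$\mathbb EZ=\exp[N\phi_{\rm liq}+O(N^{2/3})].\tag{6}$$
We call the corresponding weighted law of the contact pairing *annealed*. Under it the mean of $\eta$ over contacts has Gaussian tails around $t+O(N^{-1/3})$. Given the number of unlike contacts, the pairing is generated by uniform permutations of the half-edges of each letter. Azuma's inequality therefore applies to any observable that changes by $O(1)$ under a transposition.

We first prove (i). For $\beta>\beta_s$ we have $Z(\beta,J)\le Z(\beta_s,J\beta_s/\beta)^{\beta/\beta_s}$. Equation (6) and Markov's inequality give
$$N^{-1}\ln Z\le2\beta t_s+o(1).\tag{7}$$
The line $2\beta t_s$ is the tangent to the strictly convex function $\phi_{\rm liq}$ at $\beta_s$, so this case is done.

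For $\beta>\beta_i$, let $Y_r$ be the sum of $\prod\eta$ over all non-backtracking walks of length $r$. The annealed lattice is locally a tree, so $Y_r/N$ concentrates exponentially around $v_r+v_r'$. The two terms count walks ending with a bond and with a contact, and
$$v_1=2a,\quad v_1'=4t,\qquad v_{r+1}=a(v_r+2v_r'),\quad v'_{r+1}=t(4v_r+3v_r').$$
Consequently
$$1+\sum_{r\ge1}(v_r+v_r')z^r=\frac{(1+az)(1+tz)}{1-(a+3t)z-5atz^2}.$$
For $t>t_i$ there is a pole in $0<z<5^{-1/2}$. We can thus fix $r$ with $|v_r+v_r'|>4(r+1)5^{r/2}$.

Friedman's theorem [10] states that, with probability tending to one, all adjacency eigenvalues of the lattice except the constant mode have modulus at most $2\sqrt5+o(1)$. The matrix counting the walks is $5^{r/2}(U_r-U_{r-2}/5)$, with the Chebyshev polynomials evaluated at the adjacency matrix divided by $2\sqrt5$. Since $\sum s_i=o(N)$, *every* conformation on such a lattice has $|Y_r|\le3(r+1)5^{r/2}N$. These conformations carry an exponentially small part of (6), and Markov's inequality completes the proof of (i).

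For (ii) we bound a truncated second moment, assuming $t\le t_i$ and $t<t_s$. The difficulty is that two replicas carry the same sequence and may coincide along long stretches. Fix small constants $\zeta$ and $\nu\ll\zeta^2$, and let $\ell=\lfloor\frac14\ln N\rfloor$. A *block set* $U$ is a union of chain intervals, each of length at least $\ell$. Put $E_U=\zeta|U|+N^{1-\nu}$.

There are $e^{O(\nu n)}$ block sets of size $n\ge N^{1-\nu}$, while a deviation $\zeta n$ in a sum over one of them has probability at most $2e^{-{\rm const}\,\zeta^2n}$. Hence a typical sequence satisfies, for all block sets,
$$\sum_U\sigma_n=O(E_U),\qquad\sum_{\text{bonds in }U}(\eta-a)=O(E_U),\tag{8}$$
and both sums are $O(N^{2/3})$ for the whole ring. Call an unbroken conformation *good* if, for all block sets and $r=1,2$, the sum of $\eta-t$ over contacts with $r$ ends in $U$ is $O(E_U)$. Exposing the $4|U|$ half-edges of $U$ and using the same union bound shows that good conformations have annealed probability $1-o(1)$. The implied constants do not depend on $\zeta$.

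Take two good conformations. Their common bonds divide the sites into segments, some of which are single sites. Let $U$ consist of the interiors of the segments with at least $\ell+2$ sites, or of all sites if the backbones coincide. It is a block set for both replicas. We write $|U|=\epsilon N$ and bound the weight of such pairs in three steps.

The first step weakens the contacts that touch $U$. Set
$$t_0=t,\qquad t_2=\tanh(\beta/2),\qquad t_1=\sqrt{t_0t_2},\qquad D_r=D(t\|t_r).$$
The derivative of $D(t\|z)$ with respect to $\ln z$ is $-z(t-z)/(1-z^2)$, which increases on $[t_2,t]$. Thus $D_1\le D_2/2$. By goodness, we may replace $1+t\eta$ by $e^{rD_2/2}(1+t_r\eta)$ on contacts with $r$ ends in $U$, at a total cost $e^{O(E_U)}$. At the same cost we make the colors in $U$ neutral in each replica, and then maximize the contact weight over their overlap. From $(1+t_2\eta)^2=(1+t_2^2)(1+t\eta)$ we also have
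$$2D_2+\ln(1+t_2^2)=I(t).\tag{9}$$

The second step removes the quenched sequence. Label a short segment by its two words and their relative orientation. Label a long one only by its length, orientation and end letters. A pair is specified by a labeled cutting of each ring, a label-preserving bijection of the segments, and a placement on the lattice.

Define the *record* of a labeled cutting as its label counts, together with the sum of the other replica's $\eta$ over the cut bonds. The number of bijections and placements, and our bound on the averaged weight, depend only on the two records. There are $e^{O(\sqrt N)}$ records, because there are $O(4^\ell)$ short labels and the long lengths form a bounded number of integer partitions.

By Markov's inequality and a union bound, the number of cuttings with any record is at most $e^{O(\sqrt N)}$ times its mean over typical sequences. Applying this to each ring separately, we may average over two *independent* typical sequences.

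The third step is an entropy count. We sum out the letters in $U$, and enlarge the sum by allowing each backbone to be any cover of the sites by cycles. We also cut the bonds joining $U$ to its complement and reconnect them on each side. For $n\le|U|/\ell$ long segments this costs $e^{O(n\ln(eN/n))}\le e^{O(E_U)}$. By (8), flipping $O(E_U)$ majority letters makes both replicas neutral outside $U$. This again costs $e^{O(E_U)}$, by double counting. Parity adjustments cost only powers of $N$.

Outside $U$ the letters $(s,s')$ now have frequencies $(1+mss')/4$, and brackets will denote this average. The second condition in (8) lets us replace $a$ by a value $a'=a'(m)$, at a cost $D(a\|a')$ per bond and replica. This freedom will be needed for $a<0$.

A site has $j=0,1,2$ common bonds, with a priori probabilities $(6,8,1)/15$. Let $\Lambda$ be the large deviation rate of $j/2$. Let $u_{ss'}$ be the mean of $j/2$ on sites outside $U$ with letters $(s,s')$, and put $u=\langle u_{ss'}\rangle$. Per site outside $U$, the half-edges used by two, one or no backbones number $2\mu_1,2\mu_2,2\mu_3$, where
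$$\mu=(u,\ 2-2u,\ 1+u),\qquad e\equiv d\mu/du=(1,-2,1).$$
Pairing within these classes produces the entropy term
$$\Gamma(u)=u\ln3u+2(1-u)\ln\tfrac{3(1-u)}2+(1+u)\ln\tfrac{3(1+u)}4 .$$
Stirling's formula bounds the weight of the pairs by $\exp[2N\phi_{\rm liq}+NF+O(E_U)]$, with
$$F=(1-\epsilon)\big[2D(a\|a')-I(m)-\langle\Lambda(u_{ss'})\rangle+\Gamma(u)\big]+\epsilon\big[4D_2-\ln\tfrac{20}9\big]+\mathcal G.\tag{10}$$
Here $\mathcal G$ is the sum of (4) over the bond–bond edges outside $U$ and the bond–contact, contact–bond and contact–contact edges, each class weighted by its number per site.

In (10) we dropped the term $M H(2\epsilon/M)-2H(\epsilon)$, where $H$ is the binary entropy and $M=2\epsilon+(1-\epsilon)(1+u)$. It arises from choosing $U$ and mixing its contacts with the others. It is nonpositive, because it increases with $M$ and $M\le2$.

To simplify (10) we need the curvature of $\Omega=\Gamma-\Lambda$. The tilted law $q_j$ with mean $2u$ satisfies $4q_0q_2=3q_1^2/8$. It follows that ${\rm Var}\,j=q_1R$ and $4u(1-u)=q_1(1+R)$, where $R=1-5q_1/8=\sqrt{1-\frac52u(1-u)}$. Since $\Lambda''=4/{\rm Var}\,j$,
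$$\kappa(u)\equiv-\Omega''(u)=\frac1u-\frac1{1+u}+\frac{5}{2R(1+R)}>0.\tag{11}$$
The maximum of $\Omega$ is $\Omega(1/3)=0$.

By concavity of conditional entropy, $G(h)$ equals $\sum h\ln h$ plus a concave function of $h$. At fixed $\epsilon,m,u$, the terms $\sum h\ln h$ in $\mathcal G$ add up to $(1-\epsilon)\langle\Gamma(u_{ss'})\rangle$ plus an affine function. By (11), $F$ is therefore concave in the four $u_{ss'}$. It is also invariant under $(s,s')\to(-s,-s')$, so we may take $u_{ss'}$ to depend only on $x=ss'$.

The vector $\xi$ then shares this symmetry, and each kernel reduces to $1+\theta x_ix_j$. For common contacts $\theta=t_r^2$. This kernel is positive semidefinite because $t_1^2=t_0t_2$. By (5) we can separate the contribution of $U$, which is at most $2\epsilon\ln(1+t_2^2)$. Using (9), we arrive at
$$F\le(1-\epsilon)\Psi-\epsilon\,s_{\rm liq},\tag{12}$$
where
$$\begin{aligned}\Psi&=2D(a\|a')-I(m)-\langle\Lambda(u_x)\rangle+\Gamma(u)+\sum_\tau\mu_\tau G_{\theta_\tau}(m_\tau)\\&=2D(a\|a')+2I(m)+\langle\Omega(u_x)\rangle-\sum_\tau\mu_\tau\big[I-G_{\theta_\tau}\big](m_\tau).\end{aligned}\tag{13}$$
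In this formula $G_\theta(m)$ is (4) for the kernel $1+\theta x_ix_j$ at magnetization $m$, and
$$\theta=(a'^2,\ a't,\ t^2),\qquad u_x=u+\frac{x\delta}{1+xm},\qquad m_\tau=m+\frac{e_\tau\delta}{\mu_\tau}.$$

The central inequality is the following. *If $a\ge-1/3$ and $t\le\min(t_i,t_s)$, one can choose $a'(m)$ so that, for all $u$ and $\delta$,*
$$\Psi\le-10^{-3}m^4.\tag{14}$$
To prove it we maximize over $\delta$ and then over $u$, losing nothing at order $m^2$. By symmetry and continuity we take $0<m<1$. We write $y=m^2$ and $f(m)=I(m)-y/2=py^2$. The Taylor series of $I$ gives
$$\tfrac1{12}+\tfrac y{30}\le p\le\tfrac1{12}+0.11y<0.194 .$$

We begin with the edge function. With $\xi\propto1+zx$ in (4) one finds
$$m=\frac{(1+\theta)z}{1+\theta z^2},\qquad\partial_\theta G_\theta=\frac{m^2(1+\theta z^2)}{(1+\theta)^2},\qquad(I-G_\theta)'=\operatorname{arsinh}\frac{wm}{\sqrt{1-m^2}},$$
where $w=(1-\theta)/(1+\theta)$. Thus $0\le\partial_\theta G_\theta\le m^2$ for $\theta\ge0$, and $\partial_\theta G_\theta\ge m^2/(1+\theta)$ for $\theta\le0$. Moreover
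$$(I-G_\theta)''=\frac{w}{(1-m^2)\sqrt{1+(w^2-1)m^2}}.$$
Using $(1+z)^{-1/2}\ge1-z/2$ and integrating twice gives
$$G_\theta(m)\le cm^2+\gamma f(m),\qquad c=\frac\theta{1+\theta},\quad\gamma=2c^2(3-2c).\tag{15}$$

The second line of (13) is concave in $\delta$. Its derivative at $\delta=0$ is nonnegative, because arsinh is increasing and concave on the positive axis and
$$2w_2-w_1-w_3=\frac{2(a'-t)^2(1-a't)}{(1+a'^2)(1+t^2)(1+a't)}\ge0 .$$
The derivative is nonpositive once $m_2\le0$. We may therefore restrict to $\delta\ge0$ and $0\le m_2\le m$.

In this range we replace each edge function by an upper bound $c_\tau m_\tau^2+\gamma_\tau f(m_\tau)$, of one of two kinds:

- If $0\le\gamma_\tau\le2c_\tau\le1$, put $\omega_\tau=1-2c_\tau$.
- If $\tau=2$, $c_2<0$ and $\gamma_2=0$, put $\omega_2=1-2c_2(1-y)$.

In both cases $I$ minus the bound has second derivative at least $\omega_\tau/(1-m_\tau^2)$. All our choices will satisfy $3/5\le\omega_2\le1+2\omega_1$. Since $\mu_\tau(u)(1+xm_\tau)=(1+xm)\mu_\tau(u_x)$, the resulting upper bound $\hat\Psi$ obeys
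$$-\partial_\delta^2\hat\Psi\ge\frac12\sum_{x=\pm1}\frac{\mathcal S(u_x)}{1+xm},\qquad\mathcal S(u)=\kappa(u)+\frac{\omega_1}u+\frac{2\omega_2}{1-u}+\frac{\omega_3}{1+u}.\tag{16}$$

We claim that $1/\mathcal S$ lies below its tangent at $u=1/3$. Put $\Delta=u-1/3$. The last term of (11) is convex in $u(1-u)$, so it is at least $\frac94+\frac{567}{64}(\Delta/3-\Delta^2)$. Expanding the other terms with exact remainders, and using $9/u+9/[4(1-u)]\ge81/4$, we get
$$\kappa(u)+\frac1{1-u}\ge6-\frac{207}{64}\Delta+10\Delta^2\ge\frac6{1+207\Delta/384}.$$
So $\mathcal S$ is bounded below by a sum of reciprocals of positive affine functions, with tangency at $1/3$. The reciprocal of such a sum is concave, which proves the claim. Explicitly, $1/\mathcal S(u)\le V(u)=1/S+L\Delta$, with
$$S=\tfrac92+3\omega_1+3\omega_2+\tfrac34\omega_3,\qquad LS^2=\tfrac{351}{64}+9\omega_1-\tfrac92\omega_2+\tfrac9{16}\omega_3 .$$
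Since $0\le LS^2\le3S-8-\frac{27}2\omega_2$, we have $0\le L\le9/(32+54\omega_2)$.

With $V=V(u)$, the right side of the inequality in (16) is now at least
$$\frac V{V^2-(mV+L\delta)^2}\ge\frac1{V(1-y)}.$$
Define
$$A=\sum e_\tau c_\tau,\quad B=\sum e_\tau\gamma_\tau,\quad\alpha=\tfrac23c_1+\tfrac83(c_2+c_3),\quad C=\tfrac13\gamma_1+\tfrac43(\gamma_2+\gamma_3).$$
We will always have $A,B\ge0$. The slope of $\hat\Psi$ at $\delta=0$ is $2Am+Bf'$, so maximizing over $\delta$ gains at most $V(1-y)(2Am+Bf')^2/2$. This is at most $VyW/2$, where
$$W=4A^2(1-y)+\tfrac43AB\,y\big(1-\tfrac25y\big)+\tfrac17B^2y^2 .$$
Here we used $(1-y)f'\le\frac13m^3(1-\frac25y)$ and $(1-y)f'^2\le y^3/7$. Both follow from the series of $f'$; the coefficient of $y^{n+3}$ in $f'^2$ is $(n+3)^{-1}\sum_{i=0}^n(2i+3)^{-1}\le1/7$.

What remains depends on $u$ only through $\Omega(u)+yX\Delta$, with $X=A+Bpy+LW/2$. On $[1/3,2/3]$, Eq. (11) gives $\kappa\ge\frac1{u(1+u)}+\frac94$. Integrating this convex lower bound yields $\Omega\le-1.9\Delta^2$ on that interval, and $-\Omega'(2/3)\ge\ln\frac85+\frac34>1.22$. Hence, whenever $yX\le1.22$,
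$$\hat\Psi\le2D(a\|a')-\frac{1-\alpha}2\,y-(1-C)py^2+\frac{yW}{2S}+\frac{y^2X^2}{7.6}.\tag{17}$$
For $a'=a$ and the coefficients (15), direct expansion gives, at $y=0$,
$$(1-\alpha)S-4A^2=\frac94\,\frac{5(1-at)^2-(a+3t)^2}{(1+a^2)(1+t^2)}.\tag{18}$$
The term of order $y$ in (17) thus vanishes on the line (2). It remains to check the sign of the rest. The decimals in the following inequalities are rounded in the safe direction.

*Consider first $0\le a\le1$.* Take $a'=a$ and use (15). Since $G_\theta$ increases with $\theta$, it suffices to treat $t=t_i(a)$. There $at\le1/4$, so $6\le S\le45/4$ and $L\le0.14$. Also $B\ge0$, because $\gamma$ is convex in $\ln\theta$.

If $a\le\sqrt5/3$, all $c_\tau$ are at most $5/14$, and $c_2$ lies between $c_1$ and $c_3$. Then $C\le\frac{40}{49}\alpha$, and $\alpha\le1$ by (18). If $a\ge\sqrt5/3$, then $at\ge\sqrt5-2$ and $t\le\sqrt5/7$. This gives $0.19\le c_2,\gamma_2\le0.208$, $c_3\le0.093$ and $\gamma_3\le0.049$. In both cases
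$$A\le\tfrac5{14},\qquad B\le0.67,\qquad C\le\tfrac{40}{49},\qquad LW/2\le0.036 .$$
Equations (17) and (18) give, with $B$ replaced by $0.67$,
$$\frac{\hat\Psi}{y^2}\le-\frac{9p}{49}+\frac{-4A^2+\frac43AB(1-\frac25y)+\frac17B^2y}{2S}+\frac{(A+0.036+Bpy)^2}{7.6}.$$
The right side is affine in $1/S$ and convex in $p$. It is convex in $y$ along both boundaries $p=\frac1{12}+\frac y{30}$ and $p=0.194$, and at $y=0$ it decreases with $p$. Only three values of $(y,p)$ need checking. At each of them it is a concave quadratic in $A$, whose maximum over all real $A$ is bounded as follows.

| $(y,p)$ | $(0,\,1/12)$ | $(1,\,7/60)$ | $(1,\,0.194)$ |
|---|---|---|---|
| $S=45/4$ | $-0.0020$ | $-0.0011$ | $-0.0044$ |
| $S=6$ | $-0.006$ | $-0.007$ | $-0.016$ |

This proves (14) for $a\ge0$.

For $a<0$, put $a_0=\max(a,a_*)$, so that $|a_0|\le0.087$. For $a'\le a_0$ and $t\le t_s$, the bounds on $\partial_\theta G_\theta$ and (15) give
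$$G_{a'^2}(m_1)\le G_{a_0^2}(m_1)+(a'^2-a_0^2)m_1^2,\qquad G_{a't}(m_2)\le\frac{t\,(a'-a_0y/10)}{1+a_0t}\,m_2^2 .\tag{19}$$
In the second bound we used $m_2\le m$, and $0.194\gamma\le|c|/10$ at $\theta=a_0t$.

*Next let $a_*\le a<0$ and $t=t_i(a)$,* so that $0.745\le t\le0.8275$. Choose $a'=a-y/10$, which costs $2D(a\|a')\le0.011y^2$. Mark by a zero the quantities computed from (15) at $a'=a$ and $y=0$. By (19) we can take
$$c=(c_1^0+0.028y,\ \ c_2^0-0.072y,\ \ c_3^0),\qquad\gamma=(\gamma_1^0,\ 0,\ \gamma_3^0).$$
Here $c_1^0\le0.0076$, $c_1^0\le-c_2^0\le0.0776$ and $5/14\le c_3^0\le0.4065$. It follows that
$$A=A_0+0.172y,\qquad A_0\le0.57,\qquad\alpha=\alpha_0-\tfrac{13}{75}y,\qquad B\le0.724,\qquad C\le0.965,$$
$$S\ge\frac{S_0}{1+0.064y},\qquad10.63\le S_0\le11.19,\qquad L\le0.105 .$$
Using (18), and $B=0.724$ in $W$, we obtain
$$\frac{\hat\Psi}{y^2}\le-0.0785+\frac{(1+0.064y)W-4A_0^2}{2yS_0}+\frac{(A+0.724py+0.0525W)^2}{7.6}.$$
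The derivative of the right side with respect to $A_0$ is at least
$$\frac{-8A_0+0.57+1.76(1-y)}{2S_0}+\frac{A_0+0.23y}{3.8}>0,$$
so we may set $A_0=0.57$. Then $W\le1.2996+0.035y-0.645y^2-0.184y^3$. The middle term is at most $0.0056-0.028y-0.01y^2$, and $X\le0.639+0.271y$. Altogether
$$\hat\Psi/y^2\le-0.0191+0.0176y<-10^{-3}.$$

*Now let $a=a'=-1/3$ and $t=t_s$.* The bounds (15) and (19) are dominated by the choice $c=(1/9,-1/4,0.407)$, $\gamma=(0,0,0.724)$. For this choice
$$\alpha\le0.493,\quad C<1,\quad S\ge9.97,\quad W\le4.15-3.16y,\quad X\le1.237-0.025y.$$
Thus $yX\le1.22$, and (17) gives $\hat\Psi/y\le-0.045+0.043y$, which implies (14).

*The remaining cases follow by convexity.* For $a=(1-\lambda)a_*-\lambda/3$ with $0\le\lambda\le1$ and $t=t_s$, choose $a'=(1-\lambda)(a_*-y/10)-\lambda/3$. The bounds (19) are convex in $a'$, and $D$ is jointly convex. So $\Psi$ is at most a mixture of the two bounds just treated.

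Finally, let $a<0$ and $t<t_c=\tanh\beta_c$, and keep the same $a'$. Put $\rho=c(t^2)/c(t_c^2)$. The bound (15) on the third edge term is at most $\rho$ times its value at $t_c$, since $\gamma/c$ increases with $c$. The same holds for the negative bound in (19), because $(1+t^2)/[t(1+a_0t)]$ decreases on $(0,t_s]$. Hence $\Psi$ is at most a mixture of the bound at $t_c$ and that bound with its second and third edge terms removed.

In the latter, the first edge term is at most $um_1^2/9\le\frac29uI(m_1)$. Write $\Psi_0=-I(m)-\langle\Lambda\rangle+\Gamma$, which is at most $-I(m)$. The case $a=1$, where $G_1=I$, shows that $\Psi_0+uI(m_1)\le0$. The reduced bound is therefore at most $0.011y^2-\frac79I(m)<-10^{-3}y^2$. This completes the proof of (14).

We can now finish (ii)–(iv). Choose $\zeta$ so small that $-\epsilon s_{\rm liq}$ in (12) absorbs the error $O(\zeta\epsilon)$. The partition function of good conformations then satisfies
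$$\mathbb EZ_{\rm good}^2\le e^{O(N^{1-\nu})}(\mathbb EZ_{\rm good})^2 .$$
By the Paley–Zygmund inequality, $\ln Z\ge N\phi_{\rm liq}-O(N^{2/3})$ with probability at least $e^{-O(N^{1-\nu})}$.

Switching two edges changes $\ln Z$ by $O(J)$, since any bonds on them can be declared broken. Azuma's inequality bounds the probability of a deviation $z$ from the mean by $2\exp[-{\rm const}\,z^2/(NJ^2)]$. The two estimates force
$$\mathbb E\ln Z\ge N\phi_{\rm liq}-O(JN^{1-\nu/2}).$$
Together with (6) and concentration, this proves (ii). The endpoint $\beta=\beta_s$ follows because $N^{-1}\ln Z$ is uniformly Lipschitz in $\beta$. For (iv), convexity in $\beta$ keeps $N^{-1}\ln Z$ asymptotically above the tangent $2\beta t_s$, which matches (7).

For (iii), note that $s_{\rm liq}(\beta_i)>0$, and repeat the argument at $\beta_i$ with tolerance $E_U=\zeta N$. There are $e^{o(N)}$ block sets, so conformations violating this tolerance have exponentially small annealed weight. For the other pairs, (12) and (14) give the exponent
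$$-\epsilon s_{\rm liq}-10^{-3}(1-\epsilon)m^4+O(\zeta).$$
Their overlap is at most $\epsilon+(1-\epsilon)|m|+O(\zeta)$ in modulus. For small $\zeta$, the exponent is thus uniformly negative when the overlap exceeds $q_0$. By (ii) and Markov's inequality, such pairs have exponentially small Gibbs probability. Changing the temperature multiplies this probability by at most $e^{12N|\beta-\beta_i|}$, so the conclusion persists on both sides of $\beta_i$.

For HP chains the phase diagram is summarized below.

| Sequence | End of the liquid | Transition |
|---|---|---|
| $\pi_*<\pi<1$ | exactly $\beta_i$, Eq. (2) | continuous, at positive entropy |
| $1/3\le\pi\le\pi_*$ | exactly $\beta_s\approx1.180$ | complete freezing |
| $0<\pi<1/3$ | at or before $\beta_s$ | precedes any local instability |

Here $\pi_*=(1+a_*)/2\approx0.457$. The uncorrelated chain lies strictly on the continuous side. It leaves the liquid at $\tanh\beta=\sqrt5/3$, or $\beta\approx0.962$, with an entropy of about $0.175$ per monomer. The random energy picture therefore fails for it, for both signs of the interaction.

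Several questions remain open. Our results concern the compact globule and its equilibrium. The value $\beta_d\approx1.23$ of [3] refers to a dynamical transition in the presence of solvent and is a different quantity from $\beta_s$. We have not located the transition exactly for $a<-1/3$, nor proved that replica symmetry is fully broken beyond $\beta_i$. For strictly unbreakable bonds all our upper bounds hold, but the matching lower bound is established only with probability at least $e^{-o(N)}$.

In conclusion, both routes to the glass proposed in [3] occur in the compact model, and for all $a\ge-1/3$ the choice between them follows the exact rule $\beta_c=\min(\beta_i,\beta_s)$. The proof reduces a quenched aperiodic chain to the three-variable inequality (14). Extending that reduction to include vacancies would be the natural way to reach the coexistence line.

---

[1] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

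[2] E. I. Shakhnovich and A. M. Gutin, Biophys. Chem. **34**, 187 (1989); C. D. Sfatos, A. M. Gutin and E. I. Shakhnovich, Phys. Rev. E **48**, 465 (1993).

[3] A. Montanari, M. Müller and M. Mézard, Phys. Rev. Lett. **92**, 185509 (2004), arXiv:cond-mat/0307040.

[4] M. Müller, M. Mézard and A. Montanari, J. Chem. Phys. **120**, 11233 (2004), arXiv:cond-mat/0401139.

[5] A. Coja-Oghlan, P. Loick, B. F. Mezei and G. B. Sorkin, *The Ising antiferromagnet and max cut on random regular graphs*, arXiv:2009.10483.

[6] R. W. Robinson and N. C. Wormald, Random Struct. Algorithms **5**, 363 (1994).

[7] A. M. Frieze, Discrete Math. **81**, 171 (1990).

[8] T. Morita, J. Math. Phys. **5**, 1401 (1964).

[9] J. Banks, S. Mohanty and P. Raghavendra, *Local statistics, semidefinite programming, and community detection*, arXiv:1911.01960.

[10] J. Friedman, Mem. Amer. Math. Soc. **195**, no. 910 (2008).
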